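# An implicit function theorem for H-convergent quasilinear elliptic systems with natural growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that non-degenerate solutions of a homogenized quasilinear elliptic system persist, and are locally unique in $L^\infty$. The principal part may be nonlinear in $u$ and $\nabla u$, and the lower-order term may grow quadratically in $\nabla u$, with no sign or smallness condition. Both may oscillate and need only be measurable in $x$. This extends a theorem of Recke on semilinear systems. In the periodic case we obtain an algebraic rate. For semilinear systems we give a necessary and sufficient condition for the conclusion, and we show that it can fail whenever the dimension is at least three and there are at least two equations.

## 1. Known results and what is new

Recke [16, Theorem 1.1] studies the semilinear system

$$\operatorname{div}\big(A_\varepsilon(x)\nabla u+f(x,u)\big)=0\ \text{ in }\Omega\subset\mathbb R^N,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

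He assumes that $\Omega$ is Lipschitz, that $A_\varepsilon$ H-converges, and that $u\mapsto f(\cdot,u)$ is $C^1$ from $C(\overline\Omega;\mathbb R^n)$ to $L^p$ with $p>N$. He also assumes that $N=2$ or that $A_\varepsilon$ is triangular. For every non-degenerate solution $u_0$ of the homogenized problem he proves:

> **(∗)** There are $\varepsilon_0,\delta>0$ such that for $0<\varepsilon\le\varepsilon_0$ there is exactly one continuous weak solution $u_\varepsilon$ with $\|u_\varepsilon-u_0\|_\infty<\delta$. Moreover $\|u_\varepsilon-u_0\|_\infty\to0$.

He remarks that non-oscillating lower-order terms, affine in $\nabla u$, can be added. He obtains no rate, and he expects (∗) to fail for general systems. To my knowledge this is the most general result of type (∗) for $N\ge2$.

Nefedov and Recke [12] prove (∗) for periodic quasilinear systems with $N=1$. For periodic semilinear problems with $u_0\in W^{2,p}$, $p>N$, every rate $\varepsilon^\theta$ with $\theta<1/N$ is known when $N=2$ [13] or $n=1$ [15]. Hara [9] proves uniform convergence, and periodic rates, for linear scalar equations on domains with a capacity density condition. The classical nonlinear theory [5, 14, 17] identifies limits of solutions; it does not show that a prescribed homogenized solution is approximated by exactly one solution. Homogenization and linearization were shown to commute for uniformly convex random functionals in [3].

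This paper proves four results.

1. Statement (∗) holds for $-\operatorname{div}a_\varepsilon(x,u,\nabla u)=b_\varepsilon(x,u,\nabla u)+\operatorname{div}F(u)$ with natural growth, under general H-convergence. The hypotheses on the domain and on the coupling are also weaker than in [16] (Theorem 1).
2. Periodic problems of this type have an algebraic rate, without assuming second derivatives of $u_0$ (Theorem 2). The exponent is not explicit.
3. For (1), the nonlinear statement is equivalent to its linear special case (Theorem 3).
4. The failure expected in [16] occurs for all $N\ge3$ and $n\ge2$, even with smooth coefficients (Theorem 4).

## 2. Setting and results

Let $\Omega\subset\mathbb R^N$ be bounded and open. Put

$$H=H^1_0(\Omega;\mathbb R^n),\quad X=C(\overline\Omega;\mathbb R^n),\quad \langle\xi\rangle=1+|\xi|,\quad [g]_{m,E}=\Big(\frac1{|E|}\int_E|g|^m\Big)^{1/m}.$$

Write $\lambda_\gamma=N-2+2\gamma$. Functions on $\Omega$ are extended by zero. A tensor field $A$ is *$\Lambda$-elliptic* if $|A|\le\Lambda$ and $A\eta\cdot\eta\ge\Lambda^{-1}|\eta|^2$ for all $\eta\in\mathbb R^{n\times N}$. The letter $\omega$ denotes nondecreasing functions with $\omega(0+)=0$. We often omit the argument $x$.

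Except in Theorem 3, we assume $N\ge2$ and the following condition, which all Lipschitz domains satisfy.

**(Ω)** There is $\theta_0>0$ with $|B_r(x)\setminus\Omega|\ge\theta_0|B_r|$ for all $x\in\partial\Omega$ and $0<r\le1$.

The coefficients $c_\varepsilon=(a_\varepsilon,b_\varepsilon)$ map $(x,s,\xi)\in\Omega\times\mathbb R^n\times\mathbb R^{n\times N}$ to $\mathbb R^{n\times N}\times\mathbb R^n$.

**(S)** The $c_\varepsilon$ are measurable in $x$ and $C^1$ in $z=(s,\xi)$. On each bounded set of $z$, the derivative $Dc_\varepsilon=D_zc_\varepsilon$ has a modulus of continuity in $z$ independent of $x$ and $\varepsilon$. For each $M$ there is $\Lambda$ such that, for $|s|\le M$, the tensor $D_\xi a_\varepsilon$ is $\Lambda$-elliptic and

$$|a_\varepsilon|+|D_sa_\varepsilon|+|D_\xi b_\varepsilon|\le\Lambda\langle\xi\rangle,\qquad |b_\varepsilon|+|D_sb_\varepsilon|\le\Lambda\langle\xi\rangle^2 .$$

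**(H)** The family $c_\varepsilon$ *H-converges* to a Carathéodory function $c_0=(a_0,b_0)$. This means that for every $s\in\mathbb R^n$ and $\phi\in H^*$, the solutions $w_\varepsilon\in H$ of $-\operatorname{div}a_\varepsilon(x,s,\nabla w_\varepsilon)=\phi$ converge weakly to some $w$, and $c_\varepsilon(x,s,\nabla w_\varepsilon)\to c_0(x,s,\nabla w)$ in distributions.

Section 4 shows that under (S), condition (H) always holds along a subsequence, and that $c_0$ automatically satisfies (S).

Let $F\in C^1(X;L^p(\Omega;\mathbb R^{n\times N}))$ with $p>N$. For $\varepsilon\ge0$ consider

$$-\operatorname{div}a_\varepsilon(x,u,\nabla u)=b_\varepsilon(x,u,\nabla u)+\operatorname{div}F(u),\qquad u\in H\cap X. \tag{$P_\varepsilon$}$$

The equation holds in distributions, and can therefore be tested with functions in $H\cap L^\infty$. A solution $u_0$ of $(P_0)$ is *non-degenerate* if $v=0$ is the only solution in $H\cap X$ of

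$$-\operatorname{div}\big(D_\xi a_0\nabla v+D_sa_0\,v\big)=D_\xi b_0\nabla v+D_sb_0\,v+\operatorname{div}(F'(u_0)v), \tag{2}$$

where the derivatives of $c_0$ are taken at $(x,u_0,\nabla u_0)$.

A family of $\Lambda$-elliptic fields has the *De Giorgi property* if there are $\gamma\in(0,1)$ and $C_*$ such that

$$\int_{B_r(x)}|\nabla h|^2\le C_*(r/R)^{\lambda_\gamma}\int_{B_R(x)}|\nabla h|^2\qquad(x\in\mathbb R^N,\ 0<r\le R\le1) \tag{3}$$

whenever $A$ is in the family, $h\in H$, and $\operatorname{div}(A\nabla h)=0$ in $\Omega\cap B_R(x)$.

**(D)** For some $\delta_0\in(0,1]$, the family of fields $\int_0^1D_\xi a_\varepsilon(x,v,(1-t)P+tQ)\,dt$ has the De Giorgi property. Here $\varepsilon>0$, $v\in X$ with $\|v-u_0\|_\infty\le\delta_0$, and $P,Q$ are measurable matrix fields.

In Section 3 we verify (D) in each of the following cases.

- **(a)** $N=2$.
- **(b)** $|\partial a_\varepsilon^i/\partial\xi^j|\le\kappa$ for $i>j$ and $|s|\le\|u_0\|_\infty+1$. Upper indices denote rows, and $\kappa=\kappa(N,n,\Lambda,\Omega)>0$. This includes scalar equations and triangular systems.
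- **(c)** $D_\xi a_\varepsilon=A(x/\varepsilon)$ with $A$ periodic and Hölder continuous, and $\Omega$ is a $C^{1,\nu}$ domain for some $\nu>0$. Here $N$, $n$ and the coupling are arbitrary.

Finally, let $\bar u_\varepsilon\in H$ be the unique solution of the strongly monotone problem

$$\operatorname{div}a_\varepsilon(x,u_0,\nabla\bar u_\varepsilon)=\operatorname{div}a_0(x,u_0,\nabla u_0).$$

For (1), this is the approximate solution used in [16].

**Theorem 1.** *Assume (Ω), (S), (H), (D), and let $u_0$ be a non-degenerate solution of $(P_0)$. Then (∗) holds for $(P_\varepsilon)$. Moreover, for some $\alpha'>0$ and $q>2$,*

$$e_\varepsilon:=\|u_\varepsilon-u_0\|_{C^{0,\alpha'}(\overline\Omega)}+\|u_\varepsilon-\bar u_\varepsilon\|_{W^{1,q}(\Omega)}\to0 .$$

*If all $b_\varepsilon$ vanish, then $C^{-1}\|\bar u_\varepsilon-u_0\|_\infty\le\|u_\varepsilon-u_0\|_\infty\le C\|\bar u_\varepsilon-u_0\|_\infty$.*

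Recke's theorem for $N\ge2$ is the case $a_\varepsilon=A_\varepsilon(x)\xi$, $b_\varepsilon=0$, under (a) or under (b) with $\kappa=0$. Theorem 1 also covers, in every dimension, systems of harmonic map type with H-convergent measurable $N\times N$ matrices $A_\varepsilon$ and $\Gamma^i_{jk}\in C^1$:

$$-\operatorname{div}(A_\varepsilon\nabla u^i)=\sum_{j,k}\Gamma^i_{jk}(u)\,A_\varepsilon\nabla u^j\cdot\nabla u^k+\operatorname{div}g^i,\qquad g\in L^p .$$

**Theorem 2.** *In Theorem 1, let $\Omega$ be Lipschitz and $c_\varepsilon(x,z)=c(x/\varepsilon,z)$, with $c$ being $\mathbb Z^N$-periodic in its first argument. (Then (H) is automatic.) Suppose that $g=F(u_0)$ satisfies $\|g(\cdot+y)-g\|_{L^2(\mathbb R^N)}\le C|y|^\nu$ for some $\nu>0$. Then $e_\varepsilon=O(\varepsilon^\theta)$ for some $\theta>0$. Without a regularity assumption on $g$, convergence can be arbitrarily slow, even for linear scalar equations with $g\in L^\infty$.*

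**Theorem 3.** *Let $N\ge1$, let $\Omega$ be any bounded open set, and let $2\le p<\infty$. Let $A_\varepsilon$, $\varepsilon\ge0$, be $\Lambda$-elliptic, and let $S_\varepsilon G\in H$ solve $\operatorname{div}(A_\varepsilon\nabla w+G)=0$. Assume $S_0(L^p)\subset X$. The following are equivalent.*

- **(L)** *For each $G\in L^p$, we have $S_\varepsilon G\in X$ for small $\varepsilon$, and $\|S_\varepsilon G-S_0G\|_\infty\to0$.*
- **(NL)** *Statement (∗) holds for (1) whenever $F(u)=f(\cdot,u)$ belongs to $C^1(X;L^p)$, $u_0$ is a non-degenerate solution for $\varepsilon=0$, and $F'(u_0)$ is multiplication by $\partial_uf(\cdot,u_0)\in L^p$.*

For $N=1$, H-convergence implies (L), since $H$ embeds compactly into $X$.

**Theorem 4.** *Let $N\ge3$, $n\ge2$ and $\Omega=B_1(0)$. There are $C^\infty$, uniformly elliptic $A_\varepsilon$ that H-converge to the identity, and $f=f(x)\in C_c^\infty(\Omega)$, such that the unique solutions of (1) satisfy $\|u_\varepsilon\|_\infty\to\infty$. Thus (∗) fails although $u_0$ is smooth and non-degenerate.*

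## 3. Linear tools

We use three classical facts; see [8, Chapters III and V].

**(T1) Meyers' estimate.** There is $q_0=q_0(N,n,\Lambda,\Omega)>2$ with the following property. If $A$ is $\Lambda$-elliptic, $w\in H$, $r\le1$, and $-\operatorname{div}(A\nabla w)=\operatorname{div}G$ in $\Omega\cap B_{2r}$, then

$$[\nabla w]_{q,B_r}\le C[\nabla w]_{2,B_{2r}}+C[G]_{q,B_{2r}}\qquad(2\le q\le q_0).$$

No boundary condition is needed if $B_{2r}\subset\Omega$. The estimate follows from the Caccioppoli and Sobolev–Poincaré inequalities and Gehring's lemma. Near $\partial\Omega$, condition (Ω) gives the Sobolev–Poincaré inequality without subtracting a mean.

**(T2) Morrey's theorem.** Let $0<\alpha<1$. If $\int_{B_r(y)}|\nabla w|^2\le K^2r^{\lambda_\alpha}$ for all $y\in B_\rho(x)$ and $r\le\rho$, then the $C^{0,\alpha}$ seminorm of $w$ on $B_\rho(x)$ is at most $CK$.

**(T3) Campanato's lemma.** Let $\Phi\ge0$ be nondecreasing and $0<\lambda<\lambda'$. Suppose that

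$$\Phi(r)\le C_1\big((r/\rho)^{\lambda'}+\kappa\big)\Phi(\rho)+K\rho^\lambda\qquad(r\le\rho\le R).$$

If $\kappa\le\kappa_0(C_1,\lambda,\lambda')$, then $\Phi(r)\le C(r/R)^\lambda\Phi(R)+CKr^\lambda$ for $r\le R$.

Every $u\in H\cap X$ vanishes on $\partial\Omega$, so its zero extension is continuous. Otherwise, on a small ball $B$ centred on $\partial\Omega$, we would have $\min(|u|,t)=t1_\Omega\in H^1(B)$ for some $t>0$, contradicting (Ω).

Define the Morrey norms

$$\|G\|_{q,\alpha}=\sup_{x\in\mathbb R^N,\ 0<r\le1}r^{1-\alpha}[G]_{q,B_r(x)}.$$

**Lemma 5.** *Let $A$ satisfy (3), let $0<\alpha<\gamma$ and $R\le1$, and let $w\in H$ solve $-\operatorname{div}(A\nabla w)=\operatorname{div}G$ in $\Omega\cap B_R(x)$. If $\int_{B_r(x)}|G|^2\le Kr^{\lambda_\alpha}$ for $r\le R$, then*

$$\int_{B_r(x)}|\nabla w|^2\le C(r/R)^{\lambda_\alpha}\int_{B_R(x)}|\nabla w|^2+CKr^{\lambda_\alpha}\qquad(r\le R).$$

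*If the equation holds in $\Omega$, then $\|\nabla w\|_{q,\alpha}\le C\|G\|_{q,\alpha}$ for $2\le q\le q_0$.*

*Proof.* For $\rho\le R$, let $e\in H_0^1(\Omega\cap B_\rho)$ solve the same equation. Then $\|\nabla e\|_2\le\Lambda\|G\|_{L^2(B_\rho)}$, and (3) applies to $w-e$. Hence $\Phi(r)=\int_{B_r}|\nabla w|^2$ satisfies

$$\Phi(r)\le C(r/\rho)^{\lambda_\gamma}\Phi(\rho)+C\int_{B_\rho}|G|^2 . \tag{4}$$

Apply (T3). For the second claim take $R=1$, and use the global energy estimate and (T1). ∎

**Verification of (D).** In case (a), (T1) and Hölder's inequality give (3) with $\gamma=1-2/q_0$.

For scalar equations, the De Giorgi–Nash estimates under (Ω) [11, Chapters 2–3] give

$$\operatorname{osc}_{B_r(y)}h\le C(r/R)^\gamma[h]_{2,B_R(y)}\qquad(r\le R/2)$$

if $B_R(y)\subset\Omega$, or if $y\in\partial\Omega$ and $h$ has zero boundary values. In case (c), the same estimates hold uniformly in $\varepsilon$ by Avellaneda and Lin [4]. The Caccioppoli and Poincaré inequalities then give (3) for these two types of balls. The general case follows by passing from $B_d(x)$, where $d=\operatorname{dist}(x,\partial\Omega)$, to $B_{2d}(y)$, where $y$ is a nearest boundary point.

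For triangular $A$, the component $h^i$ solves a scalar equation with $G=\sum_{j>i}A^{ij}\nabla h^j$. Lemma 5 and downward induction on $i$ give (3) with any exponent smaller than the scalar one. In case (b), write $A=A'+E$ with $A'$ triangular and $|E|\le C\kappa$. For small $\kappa$, the field $A'$ is $2\Lambda$-elliptic. Apply (4) to $A'$ with $G=E\nabla h$, and then apply (T3). ∎

Now fix $\alpha\in(0,1)$ and $q>2$ with $1-2/q\le\alpha$. Let $Y$ be the Banach space of matrix fields on $\Omega$ with finite norm $\|G\|_Y=\|G\|_{q,\alpha}$. For $\mu\in L^1(\Omega;\mathbb R^n)$ put

$$\|\mu\|_{\mathcal M}=\sup_{x,\ 0<r\le1}r^{2-2\alpha}[\mu]_{1,B_r(x)},\qquad \|\mu\|_*=\sup\Big\{\int\mu\cdot\varphi:\ \|\varphi\|_{C^1(\mathbb R^N)}\le1\Big\}.$$

Let $\mathcal M$ be the space where the first norm is finite. If $|\mu|\le|G||G'|$, then $\|\mu\|_{\mathcal M}\le\|G\|_{2,\alpha}\|G'\|_{2,\alpha}$. By (T2) and interpolation, there is $\theta>0$ such that for $w\in H$,

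$$\|w\|_{C^{0,\alpha}}\le C\|\nabla w\|_Y,\qquad \|w\|_\infty\le C\|w\|_2^\theta\|\nabla w\|_Y^{1-\theta}. \tag{5}$$

The next lemma, a compact variant of Adams' potential estimate [1], turns the quadratic term into a compact perturbation.

**Lemma 6.** *There is a compact linear map $\mathcal R:\mathcal M\to Y$ with $\operatorname{div}\mathcal R\mu=\mu$ in $\Omega$. For some $\theta>0$,*

$$\|\mathcal R\mu\|_Y\le C\|\mu\|_*^\theta\|\mu\|_{\mathcal M}^{1-\theta}. \tag{6}$$

*In particular, if $\mu_k$ is bounded in $\mathcal M$ and converges weakly in $L^1$ to $\mu$, then $\mathcal R\mu_k\to\mathcal R\mu$ in $Y$.*

*Proof.* Let $\mathcal R$ be componentwise convolution with $\Gamma(x)=x/(|\mathbb S^{N-1}||x|^N)$, restricted to $\Omega$. Decompose $\Gamma=\sum_{j\ge0}\Gamma_j$ smoothly and dyadically. Here $\Gamma_0$ is bounded in $C^1$. For $j\ge1$ and $\rho=2^{-j}$, the kernel $\Gamma_j$ is supported in $B_\rho$, and $|\Gamma_j|+\rho|\nabla\Gamma_j|\le C\rho^{1-N}$.

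If $\|\mu\|_{\mathcal M}\le1$, then

$$\|\Gamma_j*\mu\|_\infty\le C\rho^{2\alpha-1},\qquad [\Gamma_j*\mu]_{1,B_r}\le C\rho\,r^{2\alpha-2}\quad(\rho\le r\le1).$$

Interpolating, for $\rho\le r\le1$ we get

$$r^{1-\alpha}[\Gamma_j*\mu]_{q,B_r}\le C\rho^\alpha(r/\rho)^{(1-\alpha)(1-2/q)}\le C\rho^{\alpha^2}.$$

For $r\le\rho$ the left side is at most $C\rho^\alpha$. Thus the series converges in the operator norm $\mathcal M\to Y$. Each term is compact by Arzelà–Ascoli, so $\mathcal R$ is compact.

Also $\|\Gamma_j*\mu\|_\infty\le C2^{jN}\|\mu\|_*$. Therefore

$$\|\mathcal R\mu\|_Y\le C2^{JN}\|\mu\|_*+C2^{-J\alpha^2}\|\mu\|_{\mathcal M}\qquad(J\ge0).$$

Optimizing in $J$ gives (6). Finally, weak $L^1$ convergence implies convergence in $\|\cdot\|_*$, again by Arzelà–Ascoli. ∎

## 4. H-limits are differentiable

**Lemma 7.** *Let $c=(a,b)$ satisfy (S), and let $q>2$, $0<\rho\le1$, $d>0$. Let $z_i=(s_i,\xi_i)$, $i=0,1,2$, and $V\ge1$ be measurable on $E\subset\Omega$. Suppose $[V]_{q,E}\le K$, $|s_i|\le M$, and*

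$$|\xi_0|\le V,\quad |s_i-s_0|\le\rho,\quad |\xi_i-\xi_0|\le\rho V,\quad |s_1-s_2|\le d,\quad |\xi_1-\xi_2|\le dV .$$

*Then $(r^a,r^b)=c(z_1)-c(z_2)-Dc(z_0)(z_1-z_2)$ satisfies*

$$[r^a]_{2,E}+[r^b]_{1,E}\le\omega(\rho)\,d,$$

*where $\omega$ depends only on $q,K,M$ and the data in (S).*

*Proof.* Everywhere, $|r^a|\le CdV$ and $|r^b|\le CdV^2$. On $\{V\le L\}$ both remainders are at most $2dL\,\omega_L(2L\rho)$, where $\omega_L$ is the modulus of $Dc$ on $\{|s|\le M,\ |\xi|\le2L\}$. Moreover $|E|^{-1}\int_{\{V>L\}}V^2\le K^qL^{2-q}$. Choose first $L$ large and then $\rho$ small. ∎

Given a sequence $c_k=(a_k,b_k)$ and an open set $U\subset\Omega$, call $(v,w_k)$ *admissible on $U$* if $v\in X$, $w_k\rightharpoonup w$ in $H^1(U)$, and $\operatorname{div}a_k(v,\nabla w_k)$ is independent of $k$ in $U$. We allow $k$ to run through a subsequence.

**Proposition 8.** *Every sequence $c_k$ satisfying (S) has a subsequence for which there is $c_*=(a_*,b_*)$ satisfying (S) and*

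$$c_k(v,\nabla w_k)\to c_*(v,\nabla w)\ \text{ in }\mathcal D'(U)\quad\text{for every }(v,w_k)\text{ admissible on }U. \tag{7}$$

Steps 1 and 2 below follow the method of Murat and Tartar [17].

*Proof. Step 1: comparison.* Take two admissible sequences, the second marked by primes. Pass to subsequences so that the sequences below converge weakly as measures. Let $(\sigma,\beta)$ be the limit of $(\sigma_k,\beta_k)=c_k(v,\nabla w_k)$. Constants may depend on bounds for $|v|$ and $|v'|$.

Testing $\operatorname{div}(\sigma_k-\sigma)=0$ with $\varphi w'_k$, $\varphi\in C_c^\infty(U)$, gives the div–curl identity

$$\sigma_k\cdot\nabla w'_k\to\sigma\cdot\nabla w'\quad\text{in }\mathcal D'(U). \tag{8}$$

By (S), $\langle\nabla w_k\rangle^2\le C\sigma_k\cdot\nabla w_k+C'$. So the limit of $\langle\nabla w_k\rangle^2$ has an $L^1$ density $\pi^2\le C|\sigma||\nabla w|+C'$. Since $|\sigma|\le C\pi$, we get $\pi\le C\langle\nabla w\rangle$. In particular, limits of expressions with at most quadratic growth in the gradients are absolutely continuous.

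Let $m^2$ be the limit of $|\nabla w_k-\nabla w_k'|^2$. Put

$$W=\langle\nabla w\rangle+\langle\nabla w'\rangle,\qquad d=|\nabla w-\nabla w'|+|v-v'|W.$$

From (S), (8) and the Cauchy–Schwarz inequality,

$$m^2\le C(\sigma-\sigma')\cdot(\nabla w-\nabla w')+C'|v-v'|^2W^2,$$

$$|\sigma-\sigma'|+W^{-1}|\beta-\beta'|\le C(m+|v-v'|W).$$

Consequently, almost everywhere,

$$m+|\sigma-\sigma'|\le Cd,\qquad|\beta-\beta'|\le CWd,\qquad |\sigma|^2+|\beta|\le C\langle\nabla w\rangle^2. \tag{9}$$

If $v=v'$, lower semicontinuity also gives

$$(\sigma-\sigma')\cdot(\nabla w-\nabla w')\ge\Lambda^{-1}|\nabla w-\nabla w'|^2. \tag{10}$$

*Step 2: construction of $c_*$.* Extend $a_k$ by $a_k(x,s,\xi)=\xi$ to a ball $B_0\supset\overline\Omega$. For fixed $s$, the solution maps $H^{-1}(B_0)\to H_0^1(B_0)$ of $-\operatorname{div}a_k(s,\nabla w)=\phi$ are uniformly Lipschitz, uniformly strongly monotone, and bounded at $0$. By a diagonal argument, along a subsequence they converge weakly at every $\phi$, for every rational $s$. Each limit map is Lipschitz and strongly monotone, hence onto.

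Thus for every rational $z=(s,\xi)$ there is a sequence $(s,w_k^z)$, admissible on $\Omega$, with $P_k^z:=\nabla w_k^z\rightharpoonup\xi$. After a further extraction, define $c_*(\cdot,z)=\lim c_k(s,P_k^z)$.

By (9), for almost every $x$ this function extends to a locally Lipschitz function of all $z$. Compare any admissible sequence with $(s,w_k^z)$ in (9), and let $z\to(v(x),\nabla w(x))$. This proves (7). By (9) and (10), the bounds in (S) hold once differentiability is known.

*Step 3: differentiability.* Let $z$ be rational and in a fixed bounded set. Let $e=(e_s,e_\xi)$ be a coordinate unit vector, and let $t\in(0,1]$ be rational. Put

$$Q_k^t=\frac{P_k^{z+te}-P_k^z}{t},\qquad \Delta_k^t=\frac{c_k(s+te_s,P_k^{z+te})-c_k(s,P_k^z)}t .$$

Then $Q_k^t\rightharpoonup e_\xi$, and $\Delta_k^t\to\Delta^t:=(c_*(z+te)-c_*(z))/t$ in distributions.

Step 1 gives $\limsup_k([P_k^z]_{2,B}+[Q_k^t]_{2,B})\le C$ for every ball $B\Subset\Omega$. We have

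$$\operatorname{div}a_k(s,P_k^z)=\operatorname{div}a_*(\cdot,z).$$

Hence $w_k^z$ solves a linear uniformly elliptic system with $|G|\le C$. Likewise $(w_k^{z+te}-w_k^z)/t$ solves one with $|G|\le C\langle P_k^z\rangle$. Two applications of the interior form of (T1) give

$$\limsup_k\big([P_k^z]_{q_0,B}+[Q_k^t]_{q_0,B}\big)\le C$$

for small balls with $4B\Subset\Omega$. The constant is independent of $B$, $z$ and $t$. By Lemma 7 with $\rho=d=t$ and $V=1+|P_k^z|+|Q_k^t|$,

$$\Delta_k^t=Dc_k(s,P_k^z)(e_s,Q_k^t)+r_k^t,\qquad \limsup_k\big([r_k^{t,a}]_{2,B}+[r_k^{t,b}]_{1,B}\big)\le\omega(t).$$

For rational $0<t'\le t$, put $\Xi_k=Q_k^t-Q_k^{t'}\rightharpoonup0$. Then

$$\Delta_k^t-\Delta_k^{t'}=D_\xi c_k(s,P_k^z)\,\Xi_k+r_k^t-r_k^{t'} . \tag{11}$$

Multiply the $a$-component by $\Xi_k$ and integrate over $B$. The left side tends to zero by (8), because no mass concentrates on $\partial B$. Ellipticity gives $\limsup_k[\Xi_k]_{2,B}\le C\omega(t)$. Then (11) and lower semicontinuity give $[\Delta^t-\Delta^{t'}]_{1,B}\le C\omega(t)$.

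By Lebesgue differentiation, $|\Delta^t-\Delta^{t'}|\le C\omega(t)$ outside one null set of $x$. By continuity this extends to real $z,t,t'$. So the one-sided partial derivatives of $c_*(x,\cdot)$ exist, as locally uniform limits of the functions $\Delta^t$. These functions are $C/t$-Lipschitz in $z$. The partial derivatives therefore have the modulus of continuity $r\mapsto C\inf_{0<t\le1}(\omega(t)+r/t)$, independently of $x$. Hence $c_*(x,\cdot)$ is $C^1$ and (S) holds. ∎

Given $s$ and $w\in H$, put $\phi=-\operatorname{div}a_*(s,\nabla w)$. Every $\phi\in H^*$ has this form. By (7) and uniqueness, the solutions of $-\operatorname{div}a_k(s,\nabla w_k)=\phi$ converge weakly to $w$. Thus the subsequence H-converges to $c_*$.

If (H) holds, taking $w$ locally affine shows that $c_*=c_0$. We conclude: **under (S) and (H), $c_0$ satisfies (S), and (7) holds with limit $c_0$ along every sequence $\varepsilon_k\to0$.**

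## 5. An a priori estimate

From now until the end of Section 7, assume the hypotheses of Theorem 1. Enlarge $\Lambda$ so that it also serves for $c_0$. Shrink $\delta_0$ so that $F$ and $F'$ are bounded on $\{\|v-u_0\|_\infty\le\delta_0\}$. With $\gamma$ from (D), fix

$$0<\alpha<\gamma'<\gamma,\qquad\alpha\le1-N/p,\qquad 2<q\le\min(q_0,p),\qquad1-2/q\le\alpha .$$

Then $L^p$ embeds continuously into $Y$.

**Lemma 9.** *There are $\delta_1\in(0,\delta_0)$ and $C$ such that, for every $\varepsilon\ge0$, every solution $u$ of $(P_\varepsilon)$ with $\|u-u_0\|_\infty\le\delta_1$ satisfies $\|\nabla u\|_{2,\alpha}\le C$.*

No maximum principle is available. We use a truncation instead, in the spirit of [6].

*Proof.* Let $\tau>0$ be small. Until the last paragraph, constants are independent of $\tau$. Choose $\delta_1\le\tau/4$ and $R_0\le1/2$ such that $R_0^\alpha\le\tau$ and $u_0$ oscillates by at most $\tau/2$ on balls of radius $2R_0$. Then $u$ oscillates by at most $\tau$ on those balls.

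Fix a centre $x$ and $R\le R_0$. Put $\Phi(r)=\int_{B_r}|\nabla u|^2$ and $\Psi=\Phi(R)+R^N$.

*Small energy.* Test $(P_\varepsilon)$ with $\eta^2(u-s)$, where $\eta$ is a cutoff between $B_R$ and $B_{2R}$. Take $s=u(x)$ if $B_{2R}\subset\Omega$, and $s=0$ otherwise. Since $|u-s|\le\tau$, the quadratic term can be absorbed. We obtain

$$\Psi\le C\tau^2R^{N-2}+CR^{\lambda_\alpha}\le C\tau^2R^{N-2}. \tag{12}$$

*Replacement.* Let $h\in u+H_0^1(\Omega\cap B_R)$ solve $\operatorname{div}a_\varepsilon(u,\nabla h)=0$ in $\Omega\cap B_R$, and put $e=u-h$. Monotonicity gives $\int_{B_R}(|\nabla h|^2+|\nabla e|^2)\le C\Psi$. We claim that

$$\int_{B_r(y)}|\nabla h|^2\le C(r/R)^{\lambda_{\gamma'}}\Psi\qquad(y\in B_{R/2},\ r\le R/2). \tag{13}$$

For $\varepsilon>0$, this is Lemma 5 with $A=\int_0^1D_\xi a_\varepsilon(u,t\nabla h)\,dt$ and the bounded field $G=a_\varepsilon(u,0)$. That argument does not use the equation for $u$. For $\varepsilon=0$, (7) shows that $h$ is the weak limit of the replacements of the same $u$ formed with $a_{\varepsilon'}$, as $\varepsilon'\to0$. So (13) holds in this case too.

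By (T2), (12) and (13), $\operatorname{osc}_{B_{R/2}}h\le C\tau$. Poincaré's inequality gives $[e]_{2,B_R}\le C\tau$. Hence

$$|e|\le C_1\tau\quad\text{on }B_{R/2}. \tag{14}$$

*Truncation.* In $\Omega\cap B_R$ we have

$$-\operatorname{div}(\tilde A\nabla e)=b_\varepsilon(u,\nabla u)+\operatorname{div}F(u)$$

with a $\Lambda$-elliptic field $\tilde A$. Test with $\psi(|e|/t)\,e$, where $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ on $[0,1]$, and $\psi=0$ on $[2,\infty)$. This test function is bounded by $2t$, and its gradient by $C|\nabla e|1_{\{|e|\le2t\}}$. Young's inequality gives

$$\int_{\{|e|\le t\}}|\nabla e|^2\le C\int_{\{t<|e|\le2t\}}|\nabla e|^2+Ct\Psi+CR^{\lambda_\alpha}.$$

Let $J\in\mathbb N$. For at least one of the values $t=2^jC_1\tau$, $0\le j<J$, the integral on the right is at most $C\Psi/J$. By (14),

$$\int_{B_{R/2}}|\nabla e|^2\le C(J^{-1}+2^J\tau)\Psi+CR^{\lambda_\alpha}.$$

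Combine this with (13). If $2^J\tau\le1$, we get

$$\Phi(r)\le C\big((r/R)^{\lambda_{\gamma'}}+J^{-1}+2^J\tau\big)\Phi(R)+CR^{\lambda_\alpha}\qquad(r\le R\le R_0),$$

the range $r>R/2$ being trivial.

Choose $J$ large and then $\tau$ small, so that (T3) applies. With (12), it gives $\Phi(r)\le Cr^{\lambda_\alpha}$ for $r\le R_0$. Larger radii follow by covering. ∎

## 6. Proof of Theorem 1

We use a version of the principle of collectively compact approximation [2, 10].

**Lemma 10.** *Let $Z$ be a Banach space. Let $T_\varepsilon$, $\varepsilon\ge0$, map a neighbourhood of $\mathbf z_0=T_0\mathbf z_0$ into $Z$. Let $K_\varepsilon$, $\varepsilon>0$, be uniformly bounded linear operators on $Z$. Assume:*

1. *$T_\varepsilon\mathbf z\to T_0\mathbf z$ for each $\mathbf z$.*
2. *$\|T_\varepsilon\mathbf z-T_\varepsilon\mathbf z'-K_\varepsilon(\mathbf z-\mathbf z')\|\le\omega(\rho)\|\mathbf z-\mathbf z'\|$ for small $\rho$, all $\mathbf z,\mathbf z'\in\overline B_\rho(\mathbf z_0)$, and all $\varepsilon>0$.*
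3. *Each $K_\varepsilon$ is compact, and $(K_{\varepsilon_k}\mathbf y_k)$ is precompact whenever $\varepsilon_k\to0$ and $(\mathbf y_k)$ is bounded.*
4. *No unit vector $\mathbf y$ satisfies $\lim_{t\downarrow0}(T_0(\mathbf z_0+t\mathbf y)-\mathbf z_0)/t=\mathbf y$.*

*Then there is $\rho>0$ such that, for small $\varepsilon$, the map $T_\varepsilon$ has exactly one fixed point $\mathbf z_\varepsilon\in\overline B_\rho(\mathbf z_0)$. It satisfies*

$$C^{-1}\|T_\varepsilon\mathbf z_0-\mathbf z_0\|\le\|\mathbf z_\varepsilon-\mathbf z_0\|\le C\|T_\varepsilon\mathbf z_0-\mathbf z_0\|. \tag{15}$$

*Proof.* Suppose $\varepsilon_k\to0$, $\|\mathbf y_k\|=1$, and $\mathbf y_k-K_{\varepsilon_k}\mathbf y_k\to0$. By condition 3, a subsequence converges to a unit vector $\mathbf y$, and $K_{\varepsilon_k}\mathbf y\to\mathbf y$. Conditions 1 and 2 give $\|T_0(\mathbf z_0+t\mathbf y)-\mathbf z_0-t\mathbf y\|\le t\,\omega(t)$. This contradicts condition 4.

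So $I-K_\varepsilon$ is uniformly bounded below for small $\varepsilon$. By the Fredholm alternative it is invertible, with $\|(I-K_\varepsilon)^{-1}\|\le C_0$. Choose $\rho$ with $C_0\omega(\rho)\le1/2$. Then

$$\mathbf z\mapsto\mathbf z-(I-K_\varepsilon)^{-1}(\mathbf z-T_\varepsilon\mathbf z)$$

is a $\frac12$-contraction on $\overline B_\rho(\mathbf z_0)$. By condition 1 it maps this ball into itself for small $\varepsilon$. This gives existence, uniqueness and the upper bound. The lower bound holds because $I-T_\varepsilon$ is uniformly Lipschitz on the ball. ∎

**Step 1: the fixed point map.** We treat a potential of the quadratic term as a second unknown. Let

$$Z=X\times Y,\qquad\mathcal U=\{(v,G)\in Z:\|v-u_0\|_\infty<\delta_0\},$$

with the sum norm on $Z$. For $\mathbf z=(v,G)\in\mathcal U$ and $\varepsilon\ge0$, let $w=W_\varepsilon\mathbf z\in H$ be the unique solution of

$$-\operatorname{div}a_\varepsilon(v,\nabla w)=\operatorname{div}(G+F(v)).$$

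Put

$$\beta_\varepsilon\mathbf z=b_\varepsilon(v,\nabla w),\qquad T_\varepsilon\mathbf z=(W_\varepsilon\mathbf z,\ \mathcal R\beta_\varepsilon\mathbf z).$$

Let $\varepsilon>0$, and let $\mathbf z,\mathbf z'$ range over a bounded subset of $\mathcal U$. Write $a_\varepsilon(v,\nabla w)=A\nabla w+a_\varepsilon(v,0)$, with $A$ as in (D). Lemma 5 gives

$$\|\nabla W_\varepsilon\mathbf z\|_Y+\|\beta_\varepsilon\mathbf z\|_{\mathcal M}+\|\beta_\varepsilon\mathbf z\|_{q/2}\le C. \tag{16}$$

Similarly, $a_\varepsilon(v,\nabla w)-a_\varepsilon(v',\nabla w')=A'\nabla(w-w')+E$, with $A'$ as in (D) and $|E|\le C\langle\nabla w'\rangle|v-v'|$. Lemma 5 and (S) give

$$\|\nabla(W_\varepsilon\mathbf z-W_\varepsilon\mathbf z')\|_Y+\|\beta_\varepsilon\mathbf z-\beta_\varepsilon\mathbf z'\|_{\mathcal M}\le C\|\mathbf z-\mathbf z'\|. \tag{17}$$

By (7), (16) and uniqueness for the limit equation, $W_\varepsilon\mathbf z\rightharpoonup W_0\mathbf z$ in $H$ and $\beta_\varepsilon\mathbf z\rightharpoonup\beta_0\mathbf z$ in $L^{q/2}$. So (16) and (17) also hold for $\varepsilon=0$. By (5) and Lemma 6, $T_\varepsilon\mathbf z\to T_0\mathbf z$ in $Z$ for every $\mathbf z\in\mathcal U$. This is condition 1.

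The first component of a fixed point of $T_\varepsilon$ solves $(P_\varepsilon)$. Conversely, by Lemmas 9 and 6, each solution $u$ with $\|u-u_0\|_\infty\le\delta_1$ gives a fixed point $(u,\mathcal Rb_\varepsilon(u,\nabla u))$. In particular,

$$\mathbf z_0=(u_0,\mathcal Rb_0(u_0,\nabla u_0))$$

is a fixed point of $T_0$, and $W_\varepsilon\mathbf z_0=\bar u_\varepsilon$.

**Step 2: linearization.** For $\varepsilon>0$, define $K_\varepsilon(\dot v,\dot G)=(\dot w,\mathcal R\dot\beta)$, where $\dot w\in H$ and

$$-\operatorname{div}(D_\xi a_\varepsilon\nabla\dot w+D_sa_\varepsilon\dot v)=\operatorname{div}(\dot G+F'(u_0)\dot v),\qquad \dot\beta=D_\xi b_\varepsilon\nabla\dot w+D_sb_\varepsilon\dot v .$$

The derivatives of $c_\varepsilon$ are taken at $(u_0,\nabla\bar u_\varepsilon)$. Lemma 5 and (16) give

$$\|\nabla\dot w\|_Y+\|\dot\beta\|_{\mathcal M}\le C\|(\dot v,\dot G)\|. \tag{18}$$

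By (5) and Lemma 6, all $K_\varepsilon$ map the unit ball into a single compact set. This gives condition 3.

Take $\mathbf z,\mathbf z'\in\overline B_\rho(\mathbf z_0)$ with $d=\|\mathbf z-\mathbf z'\|>0$, and let $(\dot v,\dot G)=\mathbf z-\mathbf z'$. By (16) and (17), the function

$$V=1+|\nabla\bar u_\varepsilon|+\frac{|\nabla w-\nabla\bar u_\varepsilon|+|\nabla w'-\nabla\bar u_\varepsilon|}{\rho}+\frac{|\nabla w-\nabla w'|}{d}$$

is uniformly bounded in $L^q$. Apply Lemma 7 with $z_0=(u_0,\nabla\bar u_\varepsilon)$, $z_1=(v,\nabla w)$ and $z_2=(v',\nabla w')$. The remainders satisfy $\|r^a\|_2+\|r^b\|_1\le\omega(\rho)d$.

The errors $e=w-w'-\dot w$ and $\mu=\beta_\varepsilon\mathbf z-\beta_\varepsilon\mathbf z'-\dot\beta$ satisfy

$$-\operatorname{div}(D_\xi a_\varepsilon\nabla e)=\operatorname{div}\big(r^a+F(v)-F(v')-F'(u_0)\dot v\big),\qquad \mu=D_\xi b_\varepsilon\nabla e+r^b .$$

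The energy estimate and the continuity of $F'$ give $\|\nabla e\|_2+\|\mu\|_1\le\omega(\rho)d$, with a new $\omega$ independent of $\varepsilon$. On the other hand, $\|\nabla e\|_Y+\|\mu\|_{\mathcal M}\le Cd$ by (17) and (18). Interpolating with (5) and (6),

$$\|e\|_\infty+\|\mathcal R\mu\|_Y\le C\omega(\rho)^\theta d .$$

This is condition 2.

**Step 3: non-degeneracy.** Suppose a unit vector $\mathbf y=(\dot v,\dot G)$ violates condition 4. Put $w_t=W_0(\mathbf z_0+t\mathbf y)$. Then $(w_t-u_0)/t\to\dot v$ uniformly. By (17) these quotients are bounded in $W^{1,q}$. So $\dot v\in H$, and the convergence is also weak in $H$.

Since $c_0$ satisfies (S), Lemma 7 gives

$$\frac{c_0(u_0+t\dot v,\nabla w_t)-c_0(u_0,\nabla u_0)}t\ \rightharpoonup\ Dc_0(u_0,\nabla u_0)(\dot v,\nabla\dot v)\quad\text{in }L^2\times L^1 .$$

By (17) and Lemma 6, the second component of the limit in condition 4 is

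$$\dot G=\mathcal R(D_\xi b_0\nabla\dot v+D_sb_0\dot v).$$

Passing to the limit in the difference quotient of the equation for $w_t$ now shows that $\dot v$ solves (2). Hence $\dot v=0$, and then $\dot G=0$. This is a contradiction.

**Step 4: existence and estimates.** Lemma 10 gives fixed points $\mathbf z_\varepsilon=(u_\varepsilon,G_\varepsilon)\to\mathbf z_0$. By (17),

$$\|\nabla(u_\varepsilon-\bar u_\varepsilon)\|_Y\le C\|\mathbf z_\varepsilon-\mathbf z_0\|.$$

The $u_\varepsilon$ are bounded in $C^{0,\alpha}$. With $\alpha'=\alpha/2$, interpolation and (15) give

$$e_\varepsilon\le C\|T_\varepsilon\mathbf z_0-\mathbf z_0\|^{1/2}\to0. \tag{19}$$

If all $b_\varepsilon$ vanish, the second components in (15) vanish. Then (15) is the stated two-sided estimate.

**Step 5: uniqueness in $L^\infty$.** If uniqueness failed for every choice of $\varepsilon_0$ and $\delta$, there would be $\varepsilon_k\to0$ and solutions $v_k\ne u_{\varepsilon_k}$ with $\|v_k-u_0\|_\infty\to0$.

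By Lemmas 9 and 6, a subsequence of the fixed points $\mathbf y_k=(v_k,\mathcal Rb_{\varepsilon_k}(v_k,\nabla v_k))$ converges in $Z$ to some $\mathbf y=(u_0,G)$. By (17) and pointwise convergence, $T_0\mathbf y=\mathbf y$. Thus $W_0\mathbf y=u_0$ and $G=\mathcal Rb_0(u_0,\nabla u_0)$. In other words, $\mathbf y=\mathbf z_0$.

For large $k$, Lemma 10 now forces $\mathbf y_k=\mathbf z_{\varepsilon_k}$, a contradiction. ∎

## 7. Proof of Theorem 2

For $z=(s,\xi)$, let $\chi_z$ be the periodic mean-zero solution of $\operatorname{div}a(y,s,\xi+\nabla\chi_z)=0$. For bounded $s$, its $H^1$ norm on a cell is at most $C\langle\xi\rangle$. The sequence $(s,\xi x+\varepsilon\chi_z(x/\varepsilon))$ is admissible. Hence every limit in Proposition 8 equals

$$c_0(z)=\int_{(0,1)^N}c(y,s,\xi+\nabla\chi_z)\,dy .$$

This proves (H). Below, $O(t^+)$ means $O(t^\theta)$ for some $\theta>0$.

**Fractional smoothness of $\nabla u_0$.** We know that $u_0\in C^{0,\alpha}$ and $\nabla u_0\in L^q$. For small $y$, write $\tau_yv=v(\cdot+y)-v$ and $d=|y|^{\alpha/2}$. Choose a cutoff $\eta$ with $|\nabla\eta|\le C/d$, equal to $0$ where $\operatorname{dist}(\cdot,\Omega^c)\le d$ and to $1$ where this distance is at least $2d$.

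Subtract $(P_0)$ from its translate and test with $\eta^2\tau_yu_0$. Since $a_0$ is independent of $x$ and $b_0(u_0,\nabla u_0)\in L^1$,

$$\int\eta^2|\tau_y\nabla u_0|^2\le C\big(|y|^{2\alpha}d^{-2}+|y|^\alpha+|y|^{2\nu}\big).$$

The remaining boundary layer has measure $O(d)$ and contributes at most $Cd^{1-2/q}$. Thus

$$\|\tau_y\nabla u_0\|_{L^2(\mathbb R^N)}=O(|y|^+). \tag{20}$$

**Two-scale expansion.** Put $\ell=\varepsilon\lceil\varepsilon^{-1/2}\rceil$. Let $Q_j$ be the cubes of the lattice $\ell\mathbb Z^N$ contained in $\Omega$. Let $z_j=(s_j,\xi_j)$ be the mean of $(u_0,\nabla u_0)$ over $Q_j$. On $Q_j$ put

$$(\bar s,\bar\xi)=z_j,\qquad P=\xi_j+(\nabla\chi_{z_j})(x/\varepsilon).$$

On the rest of $\Omega$, which has measure $O(\ell)$, put $\bar s=u_0$ and $\bar\xi=P=0$. By (20) and Jensen's inequality,

$$\|\bar s-u_0\|_\infty+\|\bar\xi-\nabla u_0\|_2=O(\varepsilon^+),\qquad \|P\|_2^2\le C\sum_j|Q_j|\langle\xi_j\rangle^2\le C .$$

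The field $a(y,s_j,\xi_j+\nabla\chi_{z_j})-a_0(z_j)$ is periodic, divergence free and of mean zero. By Fourier series, it equals $\operatorname{div}\Sigma_j$ for the usual periodic flux corrector $\Sigma_j$. This is skew-symmetric in its two spatial indices, and $\|\Sigma_j\|_{H^1}\le C\langle\xi_j\rangle$.

Take cutoffs $\eta_j\in C_c^\infty(Q_j)$ with $|\nabla\eta_j|\le C/\varepsilon$, equal to $1$ off the outermost layer of $\varepsilon$-cells of $Q_j$. Define

$$\tilde u=u_0+\varepsilon\sum_j\eta_j\,\chi_{z_j}(x/\varepsilon)\in H,\qquad \Theta=\operatorname{div}\Big(\varepsilon\sum_j\eta_j\,\Sigma_j(x/\varepsilon)\Big).$$

Skew-symmetry gives $\operatorname{div}\Theta=0$. The outermost layer contains a fraction $O(\varepsilon/\ell)$ of the cells of each cube. Therefore

$$\|\nabla\tilde u-P\|_2+\|a_\varepsilon(\bar s,P)-a_0(\bar s,\bar\xi)-\Theta\|_2=O(\varepsilon^+).$$

By (S), it follows that $\|a_\varepsilon(u_0,\nabla\tilde u)-a_0(u_0,\nabla u_0)-\Theta\|_2=O(\varepsilon^+)$. Monotonicity and the definition of $\bar u_\varepsilon$ give $\|\nabla(\tilde u-\bar u_\varepsilon)\|_2=O(\varepsilon^+)$. Hence

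$$\|\bar u_\varepsilon-u_0\|_2+\|\nabla\bar u_\varepsilon-P\|_2=O(\varepsilon^+).$$

Up to an error $O(\varepsilon^+)$ in $L^1$, the function $\beta_\varepsilon\mathbf z_0-\beta_0\mathbf z_0$ therefore equals

$$1_{\bigcup Q_j}\big(b_\varepsilon(\bar s,P)-b_0(\bar s,\bar\xi)\big).$$

This last function is bounded in $L^1$ and has mean zero on each $\varepsilon$-cell. So its $\|\cdot\|_*$ norm is $O(\varepsilon)$. Now (5), (6) and (16) give $\|T_\varepsilon\mathbf z_0-\mathbf z_0\|=O(\varepsilon^+)$. The rate follows from (19).

**Arbitrarily slow convergence.** Take $n=1$ and $A_\varepsilon=m(x/\varepsilon)I$, with $m$ smooth, positive, periodic and nonconstant, of mean $\bar m$. The homogenized matrix $A_0$ is symmetric and differs from $\bar mI$. Choose $w\in C_c^\infty(\Omega)$ with $\operatorname{div}((A_0-\bar mI)\nabla w)\ne0$.

Put $G_\varepsilon=-A_\varepsilon\nabla w$. In the notation of Theorem 3,

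$$S_\varepsilon G_\varepsilon=w,\qquad S_0G_\varepsilon\rightharpoonup S_0(-\bar m\nabla w)\ne w.$$

So $\liminf_{\varepsilon\to0}\|S_\varepsilon-S_0\|_{L^\infty\to L^\infty}>0$. For any positive sequences $\varepsilon_k,\rho_k\to0$, the uniform boundedness principle gives $g\in L^\infty$ with $\|S_{\varepsilon_k}g-S_0g\|_\infty\ne O(\rho_k)$. ∎

## 8. Proof of Theorem 3

Taking $f(x,u)=G(x)$ shows that (NL) implies (L). Assume (L).

**Uniform bounds.** Let $\varepsilon_k\to0$. The closed sets

$$\{G:\|S_{\varepsilon_k}G\|_{L^\infty}\le m\text{ for all }k\ge m\},\qquad m\in\mathbb N,$$

cover $L^p$. By Baire's theorem, the maps $S_{\varepsilon_k}:L^p\to L^\infty$ are uniformly bounded for large $k$. For large $m$, the subspaces $\{G:S_{\varepsilon_k}G\in X\text{ for all }k\ge m\}$ are then closed. They cover $L^p$, so one of them equals $L^p$. As the sequence was arbitrary, the maps $S_\varepsilon:L^p\to X$ are uniformly bounded for all small $\varepsilon\ge0$.

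Apply Lemma 10 with $Z=X$, $T_\varepsilon=S_\varepsilon F$ and $K_\varepsilon=S_\varepsilon F'(u_0)$. Conditions 1, 2 and 4 are immediate.

**Compactness.** For condition 3, let $\varepsilon_k$ be either constant or convergent to zero, and let $|G_k|\le g\in L^p$. It suffices to prove that the functions $w_k=S_{\varepsilon_k}G_k$ are equicontinuous.

If they are not, then along a subsequence there are $x_k,y_k\in\Omega$, both tending to some $x\in\overline\Omega$, with $|w_k(x_k)-w_k(y_k)|>2c_1>0$. Choose smooth probability densities $\varphi_k,\psi_k$ concentrated sufficiently near $x_k,y_k$, and suitable unit vectors $\mathbf e_k$. Then the functions $\mu_k=(\varphi_k-\psi_k)\mathbf e_k$ have supports shrinking to $x$, and

$$\int\mu_k\cdot w_k\ge c_1.$$

Let $h_k\in H$ solve $-\operatorname{div}(A_{\varepsilon_k}^T\nabla h_k)=\mu_k$. For fixed $G\in L^p$, the functions $S_{\varepsilon_k}G$ converge in $X$. Hence

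$$\int G\cdot\nabla h_k=-\int\mu_k\cdot S_{\varepsilon_k}G\to0 .$$

So $\nabla h_k$ is bounded and weakly null in $L^{p'}$. By Rellich's theorem, $h_k\to0$ in $L^1$.

Fix $r>0$ and a smooth $\eta$ with values in $[0,1]$, vanishing near $x$ and equal to $1$ outside $B_r(x)$. Choose $t>2$ with $H\subset L^t$. Define $\theta\in(0,1)$ by $\frac12=\frac\theta t+1-\theta$, and choose an integer $m$ with $m\theta\le m-1$. For large $k$, the Caccioppoli, Hölder and Sobolev inequalities give

$$\|\nabla(\eta^mh_k)\|_2\le C_r\|\eta^{m-1}h_k\|_2\le C_r\|\nabla(\eta^mh_k)\|_2^\theta\,\|h_k\|_1^{1-\theta}.$$

Thus $\nabla h_k\to0$ in $L^2(\Omega\setminus B_r(x))$. Consequently

$$c_1\le\limsup_k\int g\,|\nabla h_k|\le C\|g\|_{L^p(B_r(x))},$$

with $C$ independent of $r$. Letting $r\to0$ gives a contradiction. ∎

## 9. Proof of Theorem 4

We use a singular complex coefficient of the kind found by Frehse [7]. It suffices to treat $n=2$, since further components can solve the Laplace equation. Identify $\mathbb R^2$ with $\mathbb C$.

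Put $\nu=-\frac14+i$. The number $\nu(\nu+N-2)$ has imaginary part $N-\frac52>0$. So there is $\zeta$ with $\operatorname{Re}\zeta>0$ and $(N-1)\zeta^2=\nu(\nu+N-2)$. With $\Pi=x\otimes x/|x|^2$, define

$$A'_\varepsilon=\zeta^{-1}\Pi+\zeta(I-\Pi)\ \text{ in }B_\varepsilon,\qquad A_\varepsilon'=I\ \text{ elsewhere}.$$

Both $\zeta$ and $\zeta^{-1}$ have positive real part. Hence these fields are uniformly elliptic as real tensors.

Choose $u_0\in C_c^\infty(B_1)$ with $u_0=x_1$ on $B_{1/2}$, and put $f=-\nabla u_0$. Let $u'_\varepsilon\in H$ solve (1) with coefficient $A'_\varepsilon$. The energy estimate gives

$$\|\nabla(u_\varepsilon'-u_0)\|_2\le C\varepsilon^{N/2}. \tag{21}$$

Put $\phi(r)=\int_{\mathbb S^{N-1}}u'_\varepsilon(r\vartheta)\,\vartheta_1\,d\vartheta$. Testing with functions $\psi(r)\vartheta_1$ gives

$$\big(m(r)\,r^{N-1}\phi'\big)'=(N-1)\,m(r)^{-1}r^{N-3}\phi\qquad(0<r<\tfrac12),$$

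where $m=\zeta^{-1}$ for $r<\varepsilon$ and $m=1$ otherwise. On $(0,\varepsilon)$, therefore,

$$\phi(r)=c_1r^\nu+c_2r^{2-N-\nu}.$$

The exponents have the distinct negative real parts $-\frac14$ and $\frac94-N$. So $\phi$ is unbounded unless $c_1=c_2=0$. In that case ODE uniqueness gives $\phi=0$ on $(0,\frac12)$, which contradicts (21) for small $\varepsilon$. Hence $u'_\varepsilon\notin L^\infty$ for all small $\varepsilon$.

Fix such an $\varepsilon$, and mollify $A'_\varepsilon$ at a scale $\rho<\varepsilon$. This preserves the ellipticity bounds. As $\rho\to0$, the corresponding solutions converge to $u'_\varepsilon$ in $H$, so their supremum norms tend to infinity. Choose $\rho$ so that this norm exceeds $1/\varepsilon$, and call the resulting coefficient $A_\varepsilon$.

Then $A_\varepsilon$ is smooth and equals $I$ outside $B_{2\varepsilon}$. It converges to $I$ boundedly and almost everywhere, hence H-converges to $I$. The homogenized problem is $\Delta u=\Delta u_0$, and its solution $u_0$ is non-degenerate. ∎
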